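\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}

\newcommand{\nc}{\newcommand}
\nc{\thmref}[1]{Theorem~\ref{#1}}
\nc{\propref}[1]{Proposition~\ref{#1}}
\nc{\lemref}[1]{Lemma~\ref{#1}}
\nc{\corref}[1]{Corollary~\ref{#1}}
\nc{\secref}[1]{Sect.~\ref{#1}}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\ol}{\overline}
\nc{\fg}{\mathfrak g}
\nc{\fb}{\mathfrak b}
\nc{\fn}{\mathfrak n}
\nc{\ft}{\mathfrak t}
\nc{\fl}{\mathfrak l}
\nc{\fp}{\mathfrak p}
\nc{\fm}{\mathfrak m}
\nc{\fZ}{\mathfrak Z}
\nc{\BZ}{\mathbb Z}
\nc{\BQ}{\mathbb Q}
\nc{\BC}{\mathbb C}
\nc{\CB}{\mathcal B}
\nc{\cD}{\mathcal D}
\nc{\CF}{\mathcal F}
\nc{\CH}{\mathcal H}
\nc{\CI}{\mathcal I}
\nc{\CO}{\mathcal O}
\nc{\Hom}{\on{Hom}}
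\nc{\Ext}{\on{Ext}}
\nc{\Loc}{\on{Loc}}
\nc{\Comp}{\on{Comp}}
\nc{\supp}{\on{supp}}
\nc{\GK}{\on{GKdim}}
\nc{\cyc}{\on{cyc}}

\begin{document}

\title{Baby Verma modules beyond standard Levi form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a $p$-character of standard Levi form, the baby Verma modules of a simple
Lie algebra have simple heads and filter the projective modules. We show that
for $p$ larger than the Coxeter number there are nilpotent $p$-characters for
which the second property fails for every choice of Borel subalgebra. For
large $p$ we prove that the first property characterizes standard Levi form.
\end{abstract}


\maketitle

\tableofcontents

\section*{Introduction}

\ssec{Motivation}

Let $\fg$ be the Lie algebra of a simple algebraic group $G$ in characteristic
$p$. The study of simple $\fg$-modules reduces to that of the finite-dimensional
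algebras $U_\chi$ attached to nilpotent elements $\chi\in\fg^*$, for $\fg$ and
its Levi subalgebras. The basic $U_\chi$-modules are the baby Verma modules
$Z_{\chi,\fb}(\lambda)$. They are induced from characters of a Borel subalgebra
$\fb$ on which $\chi$ vanishes, and every simple module is a quotient of one of
them.

One would like these modules to play the part that Verma modules play in
category $\CO$. This requires two properties of the pair $(\chi,\fb)$:

\smallskip

\noindent{\bf (H)} Every $Z_{\chi,\fb}(\lambda)$ has a simple head.

\smallskip

\noindent{\bf (F)} Every finite-dimensional projective $U_\chi$-module has a
filtration whose subquotients are of the form $Z_{\chi,\fb}(\lambda)$.

\smallskip

Property (H) allows one to label simple modules by highest weights, and (F) is
the basis of the reciprocity law found by Humphreys \cite{H1} for $\chi=0$. By
the work of Friedlander and Parshall \cite{FP} and of Jantzen \cite{J3,J5}, both
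hold when the pair has {\it standard Levi form}. A suitable $\fb$ exists exactly
when $\chi$ is regular in a Levi subalgebra. This covers all nilpotent orbits in
type $A$, but not in general.

\medskip

Much less is known about other pairs; we refer to the surveys \cite{H2,J3,J6}.
Jantzen gave examples in which (H) fails, and made a detailed study of the
subregular case \cite{J3,J4}. The localization theorem of Bezrukavnikov,
Mirkovi\'c and Rumynin \cite{BMR} counts the simple modules in a regular block for
any $\chi$. It is a statement about derived categories, however, and does not
directly describe heads or filtrations.

There is some evidence for (F) in general. The regular module $U_\chi$ always has
a baby Verma filtration. Consequently, the projective cover $Q(L)$ of a simple
module $L$ satisfies
$$\dim Q(L)=\sum_\lambda\,[Z_{\chi,\fb}(\lambda):L]\cdot\dim Z_{\chi,\fb}(\lambda),$$
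as reciprocity would predict. To our knowledge, it has remained open whether for
every $\chi$ one can choose $\fb$ so that (F) holds, and also for which pairs (H)
holds.

\ssec{The present work}

We answer both questions, the second one for large $p$.

\medskip

The answer to the first question is negative. Let $A(\chi)$ be the component group
of the stabilizer of $\chi$, and let $p$ exceed the Coxeter number.
\thmref{obstruction} says that if (F) holds for even one $\fb$, then the
representations of $A(\chi)$ that appear in the Springer correspondence are
{\it all} the irreducible representations of some quotient of $A(\chi)$.

Hence (F) fails for every $\fb$ on the orbits $G_2(a_1)$, $F_4(a_3)$ and
$E_8(a_7)$. It also fails for every $\fb$ on each symplectic or orthogonal orbit
with at least three block sizes of odd multiplicity (\thmref{no filtration}). In
types $B_n$ and $G_2$ this gives a complete answer: a suitable $\fb$ exists if and
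only if $\chi$ is regular in a Levi subalgebra.

For the proof we let $\fb$ move in the Springer fibre, a point of view due to
Mirkovi\'c and Rumynin \cite{MR}. If $L$ is the head of $Z_{\chi,\fb}(\lambda)$,
then $L$ inherits the symmetries of every irreducible component that passes through
$\fb$. We then use \cite{BMR} to compare the action of $A(\chi)$ on simple modules
with its action on components.

\medskip

The second question is answered by \thmref{heads}, a converse to the theorem of
Friedlander and Parshall. In all types, if $p$ is large enough for the root
system, then (H) holds if and only if $(\chi,\fb)$ has standard Levi form.

The simplest instance is of the kind found in \cite{J3}. Take
$\fg=\mathfrak{sl}_3$, and let $\chi\neq 0$ vanish on $\fb$ and on the negative
simple root vectors $f_1,f_2$. If $v$ generates $Z_{\chi,\fb}(0)$, then $f_1v$
and $f_2v$ generate proper submodules. Their sum is the whole module, because the
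trivial representation does not have $p$-character $\chi$.

In general we replace the trivial representation by a highest weight module in
characteristic $0$ of suitably small growth. Its existence follows from the theory
of finite $W$-algebras \cite{BGK,Lo2}. We follow the support of its reduction
modulo $p$ through a sequence of wall-crossings. Reductions of this sort have been
used by Premet \cite{P} and by Bezrukavnikov and Losev \cite{BL}.

\medskip

Our results have the following limits. We do not make the bound on $p$ in
\thmref{heads} explicit. We do not claim that the condition in
\thmref{obstruction} is sufficient for (F). Finally, as usual, all subquotients in
(F) are induced from the same Borel subalgebra; we do not treat filtrations in
which it varies.

\ssec{Contents}

Section 1 fixes the notation and states the results on Springer fibres and
localization that we use.

\medskip

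Section 2 concerns property (F). In Sect. 2.1 and 2.2 we study the action of
$A(\chi)$ on simple modules, and in Sect. 2.3 we deduce the obstruction and apply
it to specific orbits.

\medskip

Section 3 is independent of Section 2. In Sect. 3.1 we collect what is needed from
category $\CO$, and in Sect. 3.2 we study the supports of highest weight modules
after reduction modulo $p$.

\medskip

In Section 4 we determine the pairs with property (H).

\section{Background: baby Verma modules and Springer fibres}

\ssec{Reduced enveloping algebras}

\sssec{Root data} \label{root data}

Let $G$ be a simply connected almost simple group over an algebraically closed
field $k$ of characteristic $p$. {\it We assume throughout that $p$ is larger than
the Coxeter number.}

Fix a maximal torus $T$ in a Borel subgroup $B_0$, and write
$\fg=\fn^-\oplus\ft\oplus\fn$ with $\fb_0=\ft\oplus\fn$. Let $X$ be the weight
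lattice, $\Phi$ the root system, $\Phi^+$ the set of roots of $\fn$, and
$\alpha_i$, $i\in\CI$, the simple roots. Put $N=|\Phi^+|$ and $r=|\CI|$. We choose
a Chevalley basis with root vectors $e_\alpha,f_\alpha$, $\alpha\in\Phi^+$. It
defines forms $\fg_\BZ$, $\fg_\BQ$ and $\fg_\BC$.

We identify $\fg^*$ with $\fg$ by a non-degenerate invariant form. The space
$\fb_0^\perp$ of functionals vanishing on $\fb_0$ then corresponds to $\fn$. For
$I\subset\CI$ let $\fl_I$ be the standard Levi subalgebra, $\Phi_I^+$ its set of
positive roots, and $\fn_I^\pm$ the nilradicals of the two corresponding parabolic
subalgebras. Let $\chi_I\in\fb_0^\perp$ correspond to
$e_I=\sum_{i\in I}e_{\alpha_i}$. For $\chi\in\fb_0^\perp$ set
$$I(\chi)=\{i\in\CI\mid \chi(f_{\alpha_i})\neq 0\}.$$

We will use the standard fact that the elements of $\fn\cap\fl_I$ in which all
$e_{\alpha_i}$, $i\in I$, have non-zero coefficients are $B_0$-conjugate to $e_I$.
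In particular, the $\chi$ with $I(\chi)=\CI$ form the dense $B_0$-orbit in
$\fb_0^\perp$. Our reference for nilpotent orbits in good characteristic is
\cite{J7}.

\sssec{Baby Verma modules}

Let $\fZ\subset U(\fg)$ be the central subalgebra generated by the elements
$x^p-x^{[p]}$, $x\in\fg$. For $\chi\in\fg^*$ let $\fm_\chi\subset\fZ$ be the
maximal ideal generated by the elements $x^p-x^{[p]}-\chi(x)^p$. This identifies
$\fg^*$ with the maximal spectrum of $\fZ$ as a topological space. Set
$U_\chi=U(\fg)/\fm_\chi U(\fg)$.

Let $\CB$ be the variety of Borel subalgebras. For nilpotent $\chi$ the Springer
fibre is
$$\CB_\chi=\{\fb\in\CB\mid\chi(\fb)=0\}.$$
An element $\lambda\in X/pX$ defines, through the abstract Cartan algebra, a
restricted character $k_\lambda$ of every $\fb\in\CB$. For $\fb\in\CB_\chi$ let
$U_0(\fb)\subset U_\chi$ be its restricted enveloping algebra, and put
$$Z_{\chi,\fb}(\lambda)=U_\chi\otimes_{U_0(\fb)}k_\lambda .$$
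This module has dimension $p^N$.

We say that the pair $(\chi,\fb)$ has {\it standard Levi form} if it is
$G$-conjugate to $(\chi_I,\fb_0)$ for some $I$. The following is proved in
\cite{FP} and \cite{J5}; see also \cite[Sect. 10, 11]{J3}.

\begin{thm} \label{standard}
A pair of standard Levi form has properties {\em (H)} and {\em (F)}.
\end{thm}

\ssec{The component group}

\sssec{}

Let $\chi$ be nilpotent, $G_\chi$ its stabilizer, and $A(\chi)=G_\chi/G_\chi^0$.
This group permutes the set $\Comp(\chi)$ of irreducible components of $\CB_\chi$.
We denote by $A(\chi)_C$ the stabilizer of a component $C$.

An irreducible complex representation of $A(\chi)$ is of {\it Springer type} if it
occurs in the permutation representation on $\Comp(\chi)$. Since $\CB_\chi$ is
equidimensional, these are the representations that appear in the Springer
correspondence. The centre of $G$ acts trivially on $\CB$, so in describing them
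we may replace a spin group by the special orthogonal group.

\sssec{} \label{classical}

Let $G$ be symplectic (resp., special orthogonal), and let $\Delta$ be the set of
even (resp., odd) sizes of Jordan blocks of $\chi$. The group $A(\chi)$ is
elementary abelian. Its characters are the functions
$\epsilon:\Delta\to\{\pm1\}$, taken up to an overall sign in the orthogonal case.

Let $d_1>\dots>d_m$ be the block sizes that occur with odd multiplicity. They all
lie in $\Delta$. Set
$$\delta(\epsilon)=\sum_{j=1}^m(-1)^j\epsilon(d_j).$$

In good characteristic the Springer correspondence is given by the same tables as
over $\BC$. We need the following entries, for which see \cite[Sect. 11--13]{Lu},
\cite{Sh} and \cite[Sect. 13.3]{C}.

\begin{thm} \label{tables} \hfill

\smallskip

\noindent{\em (1)} In the symplectic case, $\epsilon$ is of Springer type if and
only if $\delta(\epsilon)=\delta(1)$. In the orthogonal case, it is of Springer
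type if and only if $|\delta(\epsilon)|=|\delta(1)|$.

\smallskip

\noindent{\em (2)} For the orbits $G_2(a_1)$, $F_4(a_3)$, $E_8(a_7)$ the group
$A(\chi)$ is $S_3$, $S_4$, $S_5$, respectively. The sign character is the only
irreducible representation that is not of Springer type.

\smallskip

\noindent{\em (3)} There is a non-trivial representation of Springer type for the
subregular orbit in types $B$, $C$, $F$, $G$, and for the orbit $A_2$ in types
$D$, $E$.
\end{thm}

\ssec{Localization}

\sssec{}

Let $U^0$ be the quotient of $U(\fg)$ by the Harish-Chandra central character of
the trivial module. Let $\cD$ be the sheaf of crystalline differential operators on
$\CB$. It is an Azumaya algebra of rank $p^{2N}$ on the Frobenius twist
$T^*\CB^{(1)}$.

The $G$-equivariant homomorphism $U^0\to\Gamma(\CB,\cD)$ maps $\fZ$ to the centre
of $\cD$ by pull-back along the moment map. Hence the zero set of $\fm_\chi$ in
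$T^*\CB^{(1)}$ is identified with $\CB_\chi$. These facts are taken from
\cite{BMR}, and the next one is \cite[Theorem 3.2]{BMR}.

\begin{thm} \label{localization}
The functors $\Loc=\cD\otimes^L_{U^0}(-)$ and $R\Gamma$ are mutually inverse
equivalences between the bounded derived categories of finitely generated
$U^0$-modules and of coherent $\cD$-modules.
\end{thm}

We call a simple $U_\chi$-module {\it principal} if it is a $U^0$-module.

\section{Filtrations of projective modules}

\ssec{Heads in families}

\sssec{}

Fix a nilpotent $\chi$. For $g\in G_\chi$ and a $U_\chi$-module $M$, let ${}^gM$ be
the module in which $x\in\fg$ acts as $\on{Ad}(g^{-1})x$. Then
\begin{equation} \label{twist}
{}^gZ_{\chi,\fb}(\lambda)\simeq Z_{\chi,g\fb}(\lambda).
\end{equation}
The connected group $G_\chi^0$ fixes each of the finitely many central idempotents
of $U_\chi/\on{rad}(U_\chi)$. So we obtain an action of $A(\chi)$ on the set of
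isomorphism classes of simple modules.

\begin{prop} \label{symmetry}
Let $C\in\Comp(\chi)$ and $\fb\in C$. Suppose that all simple quotients of
$Z_{\chi,\fb}(\lambda)$ are isomorphic to one module $L$. Then the class of $L$ is
fixed by $A(\chi)_C$.
\end{prop}

\begin{proof}
For a simple module $L'$ and $\fb'\in\CB_\chi$ we have
$$\Hom(Z_{\chi,\fb'}(\lambda),L')=
\{v\in L'\mid xv=\lambda(x)v \text{ for all } x\in\fb'\}.$$
This is the kernel of the fibre at $\fb'$ of a map of vector bundles on $\CB_\chi$.
Its vanishing is therefore an open condition on $\fb'$.

Let $C^0\subset C$ be the set of points at which it vanishes for all
$L'\not\simeq L$. There are finitely many simple modules, so $C^0$ is open, and it
contains $\fb$. For $\fb'\in C^0$ every simple quotient of the non-zero module
$Z_{\chi,\fb'}(\lambda)$ is isomorphic to $L$.

Let $g\in G_\chi$ preserve $C$. As $C$ is irreducible, there is $\fb'\in C^0$ with
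$g\fb'\in C^0$. By \eqref{twist}, ${}^gL$ is a quotient of
$Z_{\chi,g\fb'}(\lambda)$. Hence ${}^gL\simeq L$.
\end{proof}

\ssec{From simple modules to components}

\begin{prop} \label{cycles}
An element of $A(\chi)$ that fixes the class of every principal simple module
acts trivially on $\Comp(\chi)$.
\end{prop}

\begin{proof}
Let $\CF$ be a coherent $\cD$-module, viewed as a coherent sheaf on
$T^*\CB^{(1)}$, whose support lies in $\CB_\chi$. Its stalk at the generic point of
a component $C$ has finite length $\ell_C(\CF)$. Put
$$\cyc(\CF)=\sum_C\ell_C(\CF)\,[C]\in\BZ[\Comp(\chi)].$$
For a bounded complex whose cohomology sheaves have such support, put
$\cyc(\CF)=\sum_i(-1)^i\cyc(\CH^i(\CF))$. This is additive in distinguished
triangles and commutes with the action of $G_\chi$.

Let $L$ be a principal simple module. The ideal $\fm_\chi$ kills the cohomology
sheaves of $\Loc(L)$, so the element $c(L)=\cyc(\Loc(L))$ is defined. Since $\Loc$
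is $G$-equivariant, we have $c({}^gL)=g\cdot c(L)$ for $g\in G_\chi$.

Now fix a component $C$ with its reduced structure, and consider the $\cD$-module
$$\CF_C=\cD\otimes_{\CO_{T^*\CB^{(1)}}}\CO_{C^{(1)}}.$$
We have $\cyc(\CF_C)=p^{2N}[C]$. The groups $H^i(\CB,\CF_C)$ are finitely generated
$U^0$-modules killed by $\fm_\chi$. Thus they have finite length, and their
composition factors are principal simple modules. By \thmref{localization},
$\CF_C\simeq\Loc(R\Gamma(\CF_C))$. It follows that
$$p^{2N}[C]=\sum_L\sum_i(-1)^i\,[H^i(\CB,\CF_C):L]\cdot c(L).$$
An element that fixes every principal $L$ fixes the right-hand side, and hence
fixes $C$.
\end{proof}

\ssec{The obstruction}

\sssec{}

Combining the two propositions, we obtain a necessary condition for (F).

\begin{thm} \label{obstruction}
Suppose that $(\chi,\fb)$ has property {\em (F)}. Let $\ol A$ be the image of
$A(\chi)$ in the group of permutations of $\Comp(\chi)$.

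\smallskip

\noindent{\em (1)} Every component containing $\fb$ has trivial stabilizer in
$\ol A$.

\smallskip

\noindent{\em (2)} The representations of Springer type are exactly the
irreducible representations of $\ol A$.
\end{thm}

\begin{proof}
Let $C$ be a component containing $\fb$, and let $L$ be a simple module. The top
subquotient in a baby Verma filtration of $Q(L)$ is a quotient
$Z_{\chi,\fb}(\lambda)$ of $Q(L)$, so its head is $L$. By \propref{symmetry},
$A(\chi)_C$ fixes $L$. As $L$ was arbitrary, \propref{cycles} shows that
$A(\chi)_C$ acts trivially on $\Comp(\chi)$. This is point (1).

The permutation representation on $\Comp(\chi)$ factors through $\ol A$. By point
(1) it contains the regular representation of $\ol A$, which gives point (2).
\end{proof}

\noindent{\it Remark.} The proof shows more. If either conclusion fails, there is
a principal simple module $L$ such that no module $Q(L)^{\oplus n}$ has any
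$Z_{\chi,\fb}(\lambda)$ as a quotient.

\sssec{}

Point (2) does not involve $\fb$, and it can be tested against \thmref{tables}.

\begin{thm} \label{no filtration}
In each of the following cases, property {\em (F)} fails for every
$\fb\in\CB_\chi$.

\smallskip

\noindent{\em (1)} The orbit of $\chi$ is $G_2(a_1)$, $F_4(a_3)$ or $E_8(a_7)$.

\smallskip

\noindent{\em (2)} $G$ has type $B$, $C$ or $D$, and at least three sizes of
Jordan blocks of $\chi$ occur with odd multiplicity.
\end{thm}

\begin{proof}
Suppose that (F) holds for some $\fb$. In case (1), the reflection representation
of $A(\chi)$ is faithful and of Springer type, so $\ol A=A(\chi)$. By
\thmref{obstruction}(2) the sign character is then of Springer type, contrary to
\thmref{tables}(2).

In case (2), we use the notation of \secref{classical}. For $1\leq a<b\leq3$ let
$\epsilon_{ab}$ be the function equal to $-1$ at $d_a,d_b$ and to $1$ elsewhere.
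We have $\delta(1)\in\{0,-1\}$ and
$$\delta(\epsilon_{12})=\delta(\epsilon_{23})=\delta(1),\qquad
\delta(\epsilon_{13})=\delta(1)+4.$$
So $\epsilon_{12}$ and $\epsilon_{23}$ are of Springer type, while their product
$\epsilon_{13}$ is not. This contradicts \thmref{obstruction}(2).
\end{proof}

Case (2) occurs in types $B_n$ for $n\geq4$, $C_n$ for $n\geq 6$ and $D_n$ for
$n\geq 8$. One can take the partitions $(2n-3,3,1)$, $(2n-6,4,2)$ and
$(2n-9,5,3,1)$, respectively.

\begin{cor} \label{type B}
Let $G$ have type $B_n$ or $G_2$. Then {\em (F)} holds for some $\fb\in\CB_\chi$
if and only if $\chi$ is regular in a Levi subalgebra.
\end{cor}

\begin{proof}
The ``if'' direction is \thmref{standard}. In type $G_2$, the only orbit that is
not regular in a Levi subalgebra is $G_2(a_1)$.

In type $B_n$ the number $m$ of block sizes of odd multiplicity is odd, since these
sizes are odd and so is $2n+1$. If $m\geq3$, we apply \thmref{no filtration}. If
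$m=1$, the block sizes are $a_1,a_1,\dots,a_l,a_l,d_1$, and $\chi$ is regular in
$\mathfrak{gl}_{a_1}\times\dots\times\mathfrak{gl}_{a_l}\times\mathfrak{so}_{d_1}$.
\end{proof}

\sssec{}

When the Borel subalgebra is prescribed, point (1) of \thmref{obstruction} gives
further examples.

\begin{cor}
If $G$ is not of type $A$, there is a pair $(\chi,\fb)$ for which {\em (F)} fails.
\end{cor}

\begin{proof}
Take $\chi$ in one of the orbits of \thmref{tables}(3), so that $\ol A\neq1$. All
these orbits are even. Let $P$ be the parabolic subgroup defined by a cocharacter
associated with $\chi$, and let $\fp$ be its Lie algebra. Then $G_\chi\subset P$,
and $\chi$ lies in the nilradical of $\fp$.

The variety $C$ of Borel subalgebras of $\fp$ is thus a $G_\chi$-stable closed
irreducible subset of $\CB_\chi$. By evenness, $\dim G_\chi$ is the dimension of a
Levi factor of $P$. Therefore
$$\dim C=\tfrac12(\dim G_\chi-r)=\dim\CB_\chi.$$
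So $C$ is a component fixed by $\ol A$, and (F) fails for all $\fb\in C$.
\end{proof}

\section{Some results on highest weight modules}

\ssec{Characteristic zero}

\sssec{} \label{blocks}

For $\lambda\in\ft_\BC^*$ let $M(\lambda)$ and $L(\lambda)$ be the Verma module and
the simple module of highest weight $\lambda$. We call $\lambda$ {\it rational} if
it lies in $X\otimes\BQ$. In that case both modules are defined over $\BQ$. We call
$\lambda$ {\it regular} if $\langle\lambda+\rho,\alpha^\vee\rangle\neq0$ for all
roots $\alpha$, and {\it $I$-antidominant} if
$$\langle\lambda+\rho,\alpha^\vee\rangle\notin\BZ_{>0}
\quad\text{for all }\alpha\in\Phi_I^+.$$
For $I=\CI$ we just say antidominant.

Grade a quotient $M$ of $M(\lambda)$ by placing the weight $\lambda-\beta$ in
degree equal to the height of $\beta$. This grading and the PBW filtration bound
each other linearly. So the Gelfand--Kirillov dimension $\GK M$ is the degree of
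growth of $\sum_{j\leq n}\dim M_j$ as a function of $n$.

Let $\Phi_\lambda=\{\alpha\in\Phi\mid\langle\lambda,\alpha^\vee\rangle\in\BZ\}$, and
let $W_\lambda$ be its Weyl group, with the Coxeter structure defined by
$\Phi_\lambda\cap\Phi^+$. For a fixed regular rational antidominant $\lambda$ and
$w\in W_\lambda$, we write $M_w$ and $L_w$ for the $\fg_\BQ$-modules
$M(w\cdot\lambda)$ and $L(w\cdot\lambda)$.

\begin{thm} \label{category O}
We have $M_1=L_1$. If $s$ is a simple reflection of $W_\lambda$ and $ws<w$, then:

\smallskip

\noindent{\em (1)} $L_w$ is a subquotient of $E\otimes L_{ws}$ for some
finite-dimensional module $E$.

\smallskip

\noindent{\em (2)} $M_{ws}$ is a proper submodule of $M_w$, and $[M_w:L_{ws}]=1$.

\smallskip

\noindent{\em (3)} $\Ext^1_{\CO}(L_w,L_{ws})\neq0$.
\end{thm}

These facts are standard over $\BC$, and they are unaffected by extension of
scalars from $\BQ$. Point (1) is obtained by applying the wall-crossing functor for
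$s$ to $L_{ws}$; see \cite[Kap. 2]{J1} or \cite[Ch. 7]{H3}. Point (3) is the case
$\mu(ws,w)=1$ of the formula for $\Ext^1$ between simple modules that follows from
the Kazhdan--Lusztig conjecture, proved by Beilinson--Bernstein and
Brylinski--Kashiwara. For this and for point (2), see \cite[Ch. 5 and 8]{H3}. The
non-integral case of (2) and (3) reduces to the integral one by Soergel's theorem
\cite[Theorem 11]{So}: a block, with its Verma modules, depends only on the Coxeter
group $W_\lambda$ and the stabilizer of $\lambda$ in it.

\begin{cor} \label{two submodules}
For $ws<w$ as above, there is a submodule $K\subset M_w$ such that $L_{ws}$ embeds
in $M_w/K$ and
$$M_w/(M_{ws}+K)=L_w.$$
\end{cor}

\begin{proof}
Choose a non-split extension $0\to L_{ws}\to Y\to L_w\to0$. Its only non-zero
proper submodule is $L_{ws}$. A non-zero vector of weight $w\cdot\lambda$ is
therefore a highest weight vector generating $Y$, and we can write $Y=M_w/K$.

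Since $[M_w:L_{ws}]=1$, the module $L_{ws}$ is not a composition factor of $K$.
Hence $M_{ws}\not\subset K$. The image of $M_{ws}$ in $Y$ is non-zero and misses
the weight $w\cdot\lambda$, so it equals $L_{ws}$.
\end{proof}

\sssec{A module of small growth}

Let $2d_I$ be the dimension of the adjoint orbit of $e_I$ in $\fg_\BC$.

\begin{prop} \label{small}
For every $I\subset\CI$ there is a regular rational $I$-antidominant weight
$\lambda_I$ with $\GK L(\lambda_I)\leq d_I$.
\end{prop}

\begin{proof}
We first find a complex weight, and then make it rational and regular.

\smallskip

\noindent{\bf Step 1.} The finite $W$-algebra of $(\fg_\BC,e_I)$ has a
finite-dimensional simple module \cite{P,Lo1}. By \cite[Sect. 4 and 5.1]{BGK}, this
is a highest weight module for the standard parabolic attached to $I$. Its highest
weight is an orbit $\Lambda\subset\ft_\BC^*$ of the Weyl group of $\fl_I$. Choose an
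$I$-antidominant $\nu$ with $\nu+\rho\in\Lambda$.

Losev's theorem \cite[Theorem 5.1.1]{Lo2}, which proves
\cite[Conjecture 5.2]{BGK}, says that the simple module with highest weight
$\Lambda$ is finite-dimensional if and only if the associated variety of
$\on{Ann}L(\nu)$ is the closure of the orbit of $e_I$. The dimension of this
variety is $2\GK L(\nu)$, by a theorem of Joseph \cite[Kap. 10]{J2}. Hence
$\GK L(\nu)=d_I$.

\smallskip

\noindent{\bf Step 2.} The affine space
$$\{\mu\in\ft_\BC^*\mid\langle\mu,\alpha^\vee\rangle=\langle\nu,\alpha^\vee\rangle
\text{ for all }\alpha\in\Phi_\nu\}$$
is defined over $\BQ$. For $\alpha\notin\Phi_\nu$, the function
$\langle\,\cdot\,,\alpha^\vee\rangle$ on it is either non-constant or equal to a
constant that is not an integer. So this space has a rational point $\mu$ with
$\Phi_\mu=\Phi_\nu$. Such a $\mu$ is $I$-antidominant.

We have $x\cdot\mu-\mu=x\cdot\nu-\nu$ for all $x\in W_\nu$. By Soergel's theorem,
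the characters of $L(\mu)$ and $L(\nu)$ differ only by the factor $e^{\mu-\nu}$.
Hence $\GK L(\mu)=d_I$.

\smallskip

\noindent{\bf Step 3.} Take a large positive integer $n$ with $n\mu\in X$, and
define $\lambda_I$ by
$$\lambda_I+\rho=(n+1)(\mu+\rho)-\rho.$$
Then $\lambda_I-\mu\in X$. For $\alpha\in\Phi^+$ the number
$\langle\lambda_I+\rho,\alpha^\vee\rangle$ is positive if
$\langle\mu+\rho,\alpha^\vee\rangle>0$, and negative otherwise. Thus $\lambda_I$ is
regular, rational and $I$-antidominant, and $\mu$ lies in the upper closure of its
chamber.

The translation functor therefore takes $L(\lambda_I)$ to $L(\mu)$; see
\cite[Kap. 2]{J1} or \cite[Ch. 7]{H3}. By adjunction, $L(\lambda_I)$ embeds in
$E\otimes L(\mu)$ for some finite-dimensional $E$. This gives the required
inequality.
\end{proof}

\ssec{Supports in characteristic $p$}

\sssec{} \label{supports}

For a finitely generated $U(\fg)$-module $M$, put $M_\chi=M/\fm_\chi M$ and
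$$\supp M=\{\chi\in\fg^*\mid M_\chi\neq0\}.$$
Since $U(\fg)$ is finite over $\fZ$, this is the support of $M$ as a $\fZ$-module.
It is closed, and the support of an extension is the union of the supports of its
terms.

If $E$ is a finite-dimensional restricted module, then $x^p-x^{[p]}$ acts on
$E\otimes M$ through the second factor only. Hence
$\supp(E\otimes M)\subset\supp M$.

\sssec{Reduction} \label{reduction}

Let $M$ be a finitely generated $U(\fg_\BQ)$-module. Choose a finitely generated
$U(\fg_\BZ)$-submodule $M_\BZ$ that spans it, and put $\ol M=M_\BZ\otimes k$.

Two choices of $M_\BZ$ agree after inverting an integer, and a given homomorphism
respects the lattices after inverting an integer. As $U(\fg_\BZ)$ is Noetherian, a
lattice in $M$ induces lattices in its submodules and quotients, and all of them
are flat over $\BZ$. Thus any finite collection of modules, homomorphisms and exact
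sequences has a well-defined reduction, with exactness preserved, for all but
finitely many $p$. This is the meaning of ``for almost all $p$'' below.

Reduction commutes with tensoring by a finite-dimensional module, and the reduction
of such a module is restricted.

\medskip

Let $\lambda$ be rational. For almost all $p$ it has a reduction
$\ol\lambda\in X/pX$, and $\ol{M(\lambda)}=U(\fg)\otimes_{U(\fb_0)}k_{\ol\lambda}$.
The elements $x^p-x^{[p]}$ with $x\in\fb_0$ act on this module by zero. It is free
of rank $p^N$ over the polynomial ring
$$S=k[f_\alpha^p\mid\alpha\in\Phi^+],$$
whose maximal spectrum is identified with $\fb_0^\perp$. Therefore
\begin{equation} \label{Verma fibre}
\supp\ol{M(\lambda)}=\fb_0^\perp,\qquad
\ol{M(\lambda)}_\chi=Z_{\chi,\fb_0}(\ol\lambda)\quad\text{for }\chi\in\fb_0^\perp.
\end{equation}

\begin{lem} \label{support of quotient}
Let $\lambda$ be rational and $M$ a non-zero quotient of $M(\lambda)$ over $\BQ$.
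For almost all $p$, the set $\supp\ol M$ is $B_0$-stable and has dimension $\GK M$.
\end{lem}

\begin{proof}
Let $J\subset U(\fg_\BQ)$ be the annihilator of the highest weight vector $v$. For
$x\in\fb_{0,\BQ}$ and $u\in J$ we have $[x,u]v=xuv-\lambda(x)uv=0$. So $J$ is graded
by the root lattice and stable under the operators $(\on{ad}e_\alpha)^n/n!$.

The same is then true of $J\cap U(\fg_\BZ)$. Hence the left ideal $\ol J$ of
$U(\fg)$ spanned by its image is $B_0$-stable. Taking $M_\BZ=U(\fg_\BZ)v$, we have
$\ol M=U(\fg)/\ol J$. The annihilator of this module in $\fZ$ is $\fZ\cap\ol J$,
which is $B_0$-stable.

After inverting the denominators of $\lambda$, each graded piece of $M_\BZ$ is free
of finite rank. So $\ol M$ has the same Hilbert function as $M$. It is a finitely
generated graded $S$-module, and the dimension of its support is the degree of
growth of $\sum_{j\leq n}\dim\ol M_j$. By \secref{blocks}, this is $\GK M$.
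\end{proof}

\begin{lem} \label{contains}
Let $\lambda$ be rational and $I$-antidominant. Then
$\chi_I\in\supp\ol{L(\lambda)}$ for almost all $p$.
\end{lem}

\begin{proof}
Give the weight $\lambda-\sum_i n_i\alpha_i$ the degree $\sum_{i\notin I}n_i$. The
degree $0$ part of $M(\lambda)$ is the Verma module for $\fl_I$ of highest weight
$\lambda$. It is simple, because $\lambda$ is $I$-antidominant. Hence
$M(\lambda)\to L(\lambda)$ is an isomorphism in degree $0$. The same holds for the
lattices generated by the highest weight vectors, and so for their reductions.

The maximal ideal of $S$ at $\chi_I$ is homogeneous for this grading, since
$\chi_I(f_\alpha)=0$ whenever $f_\alpha$ has positive degree. Thus
$\ol{L(\lambda)}_{\chi_I}$ and $Z_{\chi_I,\fb_0}(\ol\lambda)$ are graded and have the
same degree $0$ part. This part is non-zero.
\end{proof}

\begin{lem} \label{hyperplanes}
Let $M(\mu)\subsetneq M(\lambda)$ be Verma modules with rational highest weights,
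and let $R=M(\lambda)/M(\mu)$. For almost all $p$, whether a point
$\chi\in\fb_0^\perp$ lies in $\supp\ol R$ depends only on $I(\chi)$.
\end{lem}

\begin{proof}
The module $\ol R$ is the cokernel of an injective map between free $S$-modules of
the same rank. Its support is the zero set of the determinant of this map, and so
has pure codimension $1$ in $\fb_0^\perp$.

By \lemref{support of quotient} the support is $B_0$-stable. Being a proper closed
subset, it misses the dense orbit. It is therefore contained in the union of the
hyperplanes $\{\chi(f_{\alpha_i})=0\}$, $i\in\CI$. Having pure codimension $1$, it
is the union of some of them.
\end{proof}

\section{The characterization of standard Levi form}

\ssec{The statement}

\sssec{}

We can now determine when baby Verma modules have simple heads.

\begin{thm} \label{heads}
There is a number $p_0$, depending only on the root system, with the following
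property. If $p>p_0$, $\chi$ is nilpotent and $\fb\in\CB_\chi$, then all the modules
$Z_{\chi,\fb}(\lambda)$ have simple heads if and only if $(\chi,\fb)$ has standard
Levi form.
\end{thm}

\begin{cor}
For $p>p_0$, property {\em (H)} holds for some $\fb\in\CB_\chi$ if and only if
$\chi$ is regular in a Levi subalgebra.
\end{cor}

One implication in the theorem is \thmref{standard}. For the other, we will show
that (H) forces $\chi$ into the support of $\ol{L(\lambda_I)}$, where $I=I(\chi)$,
and that this support is too small to contain a larger orbit than $B_0\chi_I$.

\ssec{Crossing walls}

\begin{prop} \label{propagation}
Fix a regular rational antidominant weight $\lambda$. For almost all $p$ the
following holds. Let $\chi\in\fb_0^\perp$ be such that $(\chi,\fb_0)$ has property
{\em (H)}, and put $I=I(\chi)$. Then for every $w\in W_\lambda$,
$$\chi_I\in\supp\ol{L_w}\quad\Longrightarrow\quad\chi\in\supp\ol{L_w}.$$
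\end{prop}

\begin{proof}
For each of the finitely many pairs $(w,s)$ with $ws<w$, choose $E$ as in
\thmref{category O}(1) and $K$ as in \corref{two submodules}. We discard the primes
at which one of the resulting exact sequences fails to reduce, or at which
\eqref{Verma fibre} or \lemref{hyperplanes} fails for these modules. This finite set
of primes does not depend on $\chi$.

We argue by induction on the length of $w$. For $w=1$ we have $L_1=M_1$, and
$\supp\ol{L_1}=\fb_0^\perp$ by \eqref{Verma fibre}.

\medskip

Let $w\neq1$ and suppose that $\chi_I\in\supp\ol{L_w}$. Choose $s$ with $ws<w$.
Consider the baby Verma module $Z=(\ol{M_w})_\chi$, and let $Z',Z''\subset Z$ be the
images of $\ol{M_{ws}}$ and $\ol K$. Since passing to the fibre at $\chi$ is right
exact,
$$Z/Z'=\bigl(\ol{M_w/M_{ws}}\bigr)_\chi,\qquad
Z/Z''=\bigl(\ol{M_w/K}\bigr)_\chi,\qquad
Z/(Z'+Z'')=\bigl(\ol{L_w}\bigr)_\chi.$$
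We claim that $Z'$ and $Z''$ are both proper submodules.

The module $M_w/M_{ws}$ surjects onto $L_w$, so the support of its reduction
contains $\chi_I$. We have $I(\chi_I)=I(\chi)$, and by \lemref{hyperplanes} this
support also contains $\chi$. Hence $Z'\neq Z$.

Next, $L_w$ is a subquotient of $E\otimes L_{ws}$. By \secref{supports} we get
$\chi_I\in\supp\ol{L_{ws}}$, and the induction hypothesis gives
$\chi\in\supp\ol{L_{ws}}$. Since $L_{ws}$ embeds in $M_w/K$, the point $\chi$ lies in
the support of $\ol{M_w/K}$. Hence $Z''\neq Z$.

\medskip

By (H), the module $Z$ has a unique maximal submodule, and this contains both $Z'$
and $Z''$. Therefore $Z'+Z''\neq Z$, which means that $\chi\in\supp\ol{L_w}$.
\end{proof}

\ssec{Proof of \thmref{heads}}

\sssec{}

It remains to compare the orbits of $\chi$ and $\chi_I$.

\begin{lem} \label{orbits} \hfill

\smallskip

\noindent{\em (1)} If $\chi\in\fb_0^\perp$ and $I=I(\chi)$, then $\chi_I$ lies in
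the closure of $B_0\chi$.

\smallskip

\noindent{\em (2)} For almost all $p$ we have $\dim B_0\chi_I\geq d_I$.
\end{lem}

\begin{proof}
Let $e\in\fn$ correspond to $\chi$. Choose a cocharacter $\gamma$ of $T$ with
$\langle\alpha_i,\gamma\rangle=0$ for $i\in I$ and
$\langle\alpha_i,\gamma\rangle>0$ for $i\notin I$. The limit of
$\on{Ad}(\gamma(t))e$ at $t=0$ is the component of $e$ in $\fl_I$. By
\secref{root data} it is $B_0$-conjugate to $e_I$. This proves (1).

The dimension of $B_0\chi_I$ is at least $\dim[\fb_0,e_I]$. For almost all $p$ the
latter number is the same as over $\BC$, where we compute it. The operator
$\on{ad}e_I$ preserves the decomposition $\fg=\fn_I^-\oplus\fl_I\oplus\fn_I^+$. Its
kernel in $\fl_I$ has dimension $r$ and lies in $\fb_0$, since $e_I$ is regular in
$\fl_I$. Its kernels in the mutually dual spaces $\fn_I^\pm$ have the same dimension
$c$. Hence $2d_I=2N-2c$ and $\dim[\fb_0,e_I]=N-c=d_I$.
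\end{proof}

\sssec{}

For each $I\subset\CI$ fix a weight $\lambda_I$ as in \propref{small}. Choose $p_0$
so that for $p>p_0$ and every $I$ the following apply: Lemmas
\ref{support of quotient} and \ref{contains} to $L(\lambda_I)$,
\propref{propagation} to the antidominant weight in $W_{\lambda_I}\cdot\lambda_I$,
and \lemref{orbits}(2).

Suppose that $p>p_0$ and that $(\chi,\fb)$ has property (H). After conjugation we
may assume that $\fb=\fb_0$. Put $I=I(\chi)$ and $V=\supp\ol{L(\lambda_I)}$.

By \lemref{contains} we have $\chi_I\in V$, and so $\chi\in V$ by
\propref{propagation}. By \lemref{support of quotient}, $V$ is $B_0$-stable of
dimension at most $d_I$. Using \lemref{orbits}(2), we obtain
$$\dim B_0\chi\leq d_I\leq\dim B_0\chi_I.$$
By \lemref{orbits}(1), the orbit $B_0\chi_I$ lies in the closure of $B_0\chi$. An
orbit in the boundary would have strictly smaller dimension, so the two orbits
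coincide. Thus $(\chi,\fb_0)$ is conjugate to $(\chi_I,\fb_0)$, and the theorem is
proved. \qed

\end{document}
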